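\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ld}{\backslash}
\newcommand{\app}{\approx}
\newcommand{\nil}{\mathrm{nil}}

\begin{document}
\title{Passive structural completeness in substructural logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $\vv{FL}$-algebra maps onto the two-element Boolean algebra if and only if it omits the solutions of one explicit inequality in one variable. This yields a finite axiomatization of the least passively structurally complete substructural logic contained in classical logic, with no structural rule assumed. In the presence of exchange and weakening, a logic is passively structurally complete exactly when the single formula $\neg(x\vee\neg x)^3$ is explosive, and the exponent is optimal. We also give an equational description of the passively structurally complete varieties of $\vv{FL}_w$-algebras, extending the theorem of Aglian\`o and Ugolini on $\vv{MTL}$-algebras. Finally, we prove that passive structural completeness is $\Sigma^0_1$-complete for finitely axiomatized logics contained in classical logic, and $\Pi^0_2$-complete for arbitrary finitely axiomatized substructural logics.
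\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine which substructural logics are \emph{passively structurally complete}. A rule is passive in a logic if no substitution turns all of its premises into theorems. Such a rule is vacuously admissible, and the logic is passively structurally complete if all these rules are derivable. Intuitionistic logic has this property and \L ukasiewicz logic does not. The notion has been studied for fuzzy logics in \cite{CM}, and for general quasivarieties and De Morgan monoids in \cite{MRW}.

Our starting point is the work of Aglian\`o and Ugolini \cite{AU}. They prove that an axiomatic extension of $\cc{FL}_w$, the Full Lambek calculus with weakening, is passively structurally complete if and only if all contradictions of classical logic are explosive in it. This is an infinite list of conditions, in any number of variables. They reduce it to a finite one for varieties of $\vv{MTL}$-algebras, where the property amounts to the identity $(x+x)^2\app x^2+x^2$. That reduction depends on the variety being generated by chains.

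We will see that the list can always be replaced by a single formula. We exhibit a classical contradiction $\kappa(x)$ such that every classical contradiction entails an instance of $\kappa$, already in $\cc{FL}$. Over $\cc{FL}_w$ it is
\[
\kappa(x)=\neg\big(x\vee(\neg x\wedge{\sim}x)\big)^3,
\]
where $\neg$ and $\sim$ are the two negations. Call a logic \emph{subclassical} if its consequence relation is contained in the classical one; all consistent extensions of $\cc{FL}_w$ are subclassical. Our main result (Theorem \ref{thm:main}) is that a subclassical extension of $\cc{FL}$, by axioms or by rules, is passively structurally complete if and only if $\kappa$ is explosive and three variable-free identities hold. These identities are automatic under weakening. No exchange, weakening or prelinearity is needed.

For varieties the condition becomes equational. A commutative variety containing the Boolean algebras is passively structurally complete if and only if it consists of $\vv{FL}_{ew}$-algebras and satisfies $(\neg(x\vee\neg x)^3)^m\app0$ for some $m$. In $\vv{MTL}$ one can take $m=2$, but in general there is no bound on $m$. We then show that the main theorem is the best possible from the algorithmic point of view. It makes passive structural completeness of finitely axiomatized subclassical logics recursively enumerable, and this problem is undecidable even above $\cc{MTL}$. If subclassicality is dropped the problem becomes $\Pi^0_2$-complete, so that no test by a computable finite list of rules can exist.

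Special cases of the single-formula criterion are known. Hanikov\'a and Savick\'y \cite{HS} show that an $\vv{FL}_{ew}$-algebra maps onto the two-element algebra exactly when it satisfies no classical contradiction, and that for \emph{chains} one term in one variable suffices. Thus the case of $\vv{MTL}$-chains in Theorem \ref{thm:hom} is essentially theirs. For \L ukasiewicz logic, rules with premise $\neg(x\vee\neg x)^n$ and the special role of $n=3$ appear in Je\v r\'abek's work \cite{Jer}. In modal logic, the rule $\Diamond x\wedge\Diamond\neg x/\bot$ is a basis of the passive rules above $\mathrm{S4}$ \cite{RTG}. Our technique is to merge elements of square zero, and then to halve repeatedly the nilpotency index of their annihilator.

The paper is organized as follows. Section \ref{sec:prelim} collects the background. Section \ref{sec:quasi} contains the main theorem, Section \ref{sec:var} deals with varieties, and Section \ref{sec:dec} with the two decision problems.

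\section{Preliminaries}\label{sec:prelim}

\subsection{Residuated lattices and substructural logics}
Our reference for this subsection is \cite{GJKO}. An \emph{$\vv{FL}$-algebra} is a lattice with a monoid operation $\cdot$, its unit $1$, an arbitrary constant $0$, and divisions such that $xy\le z$ iff $y\le x\ld z$ iff $x\le z/y$. We put $\neg x=x\ld0$ and ${\sim}x=0/x$; powers bind more tightly than negations. The algebra is \emph{integral} if $1$ is its top. It is an $\vv{FL}_w$-algebra if, in addition, $0$ is its bottom. Commutative $\vv{FL}_w$-algebras form the variety $\vv{FL}_{ew}$, whose chains generate $\vv{MTL}$. In the commutative case both divisions are written $\to$. The two-element Boolean algebra is $\alg2$.

By a \emph{logic} we mean a finitary substitution-invariant extension of the consequence relation of $\cc{FL}$. Logics correspond to quasivarieties of $\vv{FL}$-algebras, a formula $\varphi$ being read as $1\le\varphi$. Axiomatic extensions correspond to varieties, and subclassical logics to quasivarieties containing $\alg2$. A formula is \emph{explosive} in a logic if it entails every formula.

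We use the following standard facts.
\begin{enumerate}
\item[(F1)] In an axiomatic extension of $\cc{FL}$ with exchange, $\varphi\vdash\psi$ iff $(\varphi\wedge1)^m\le\psi$ is valid for some $m$.
\item[(F2)] In an $\vv{FL}_w$-algebra, the congruence generated by $(a,1)$ is total iff some product of iterated conjugates of $a$ is $0$. The conjugates of $a$ are the elements $b\ld ab$ and $ba/b$.
\item[(F3)] If $w$ is central in an $\vv{FL}_w$-algebra, then ``$w^kx\le y$ and $w^ky\le x$ for some $k$'' defines a congruence.
\item[(F4)] In a subdirectly irreducible commutative integral $\vv{FL}$-algebra, $1$ is join irreducible.
\end{enumerate}

\subsection{Passive structural completeness}
Let $\vv Q$ be a quasivariety of $\vv{FL}$-algebras, and $\alg F_{\vv Q}$ its free algebra on no generators. A finite set of equations is unifiable in $\vv Q$ exactly when it has a solution in $\alg F_{\vv Q}$. The general characterization in \cite[Section 4.4]{AU} can therefore be stated as follows (compare \cite{MRW}).

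\begin{theorem}[\cite{AU}]\label{thm:AU}
$\vv Q$ is passively structurally complete if and only if every finite set of equations that has a solution in a nontrivial member of $\vv Q$ has a solution in $\alg F_{\vv Q}$.
\end{theorem}

\section{Passively structurally complete quasivarieties}\label{sec:quasi}

\subsection{Homomorphisms onto the two-element algebra}
We start with the terms that we need.

\begin{definition}
We let
\begin{align*}
x^\perp&=1\wedge\neg x\wedge{\sim}x,\\
\beta(x)&=1\wedge\big(1/(x\ld1)\big)\wedge\big((1/x)\ld1\big)\wedge\big(0\ld(0x)\big)\wedge\big((x0)/0\big),\\
\tau(x)&=\beta(x)\wedge(x\vee x^\perp),\qquad\qquad \kappa(x)=\neg\tau(x)^3 .
\end{align*}
\end{definition}

Observe that $1\le\kappa(a)$ iff $\tau(a)^3\le0$, and that $\alg2\models\tau(x)\app1$. In $\vv{FL}_w$ the term $\beta$ is constantly $1$, so $\kappa$ has the form given in the introduction. In $\vv{FL}_{ew}$ we have $\tau(x)=x\vee\neg x$.

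Fix an $\vv{FL}$-algebra $\alg A$, and put
\[
A^-=\{a\in A:a\le1\},\qquad Z=\{a\in A^-:a^2\le0\}.
\]
The set $Z$ contains $0\wedge1$. In $A^-$, deleting factors from a product can only increase it. Moreover, $u\in A^-$ lies below $a^\perp$ iff $au\le0$ and $ua\le0$.

\begin{lemma}\label{lem:merge}
Let $a,a',e\in A^-$.
\begin{enumerate}
\item $\big(e\wedge(a\wedge e)^\perp\big)^2\le a^\perp$.
\item If $a,a'\in Z$ and $a'\le a^\perp$, then $a\vee a'\in Z$.
\item If $a,a'\in Z$, then there is $b\in Z$ with $b^\perp\le a^\perp$ and $(b^\perp)^2\le(a')^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $u=e\wedge(a\wedge e)^\perp$. Then $au\le a\wedge e$, so $au^2\le(a\wedge e)u\le0$; symmetrically $u^2a\le0$. For (2), all four joinands of $(a\vee a')^2=a^2\vee aa'\vee a'a\vee(a')^2$ are below $0$. For (3), let $b=a\vee(a'\wedge a^\perp)$, which is in $Z$ by (2). Then $b^\perp\le a^\perp\wedge(a'\wedge a^\perp)^\perp$, and we apply (1) to $a'$ and $e=a^\perp$.
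\end{proof}

The next lemma is the source of the exponent $3$.

\begin{lemma}\label{lem:halve}
Let $c\in A^-$, and suppose that $(c\wedge a^\perp)^n\le0$ for some $a\in Z$ and $n\ge1$. Then there is $b\in Z$ with $b\le c$ and $(c\wedge b^\perp)^3\le0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:merge}(1), $(c\wedge(a\wedge c)^\perp)^2\le c\wedge a^\perp$. Hence there are $b\in Z$ and $m\ge1$ with $b\le c$ and $(c\wedge b^\perp)^m\le0$, namely $b=a\wedge c$ and $m=2n$. Choose such a pair with $m$ least, and put $e=c\wedge b^\perp$ and $k=\lceil m/2\rceil$.

We have $e^k\in Z$ and $e^k\le b^\perp$. So $b'=b\vee e^k$ is in $Z$, and $b'\le c$. The element $e'=c\wedge(b')^\perp$ is below $e$, whence
\[
(e')^{k+1}\le e^ke'\le b'(b')^\perp\le0 .
\]
By minimality $m\le\lceil m/2\rceil+1$, that is, $m\le3$. Thus $e^3\le e^m\le0$.
\end{proof}

\begin{theorem}\label{thm:hom}
For any $\vv{FL}$-algebra $\alg A$ the following are equivalent:
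\begin{enumerate}
\item there is a homomorphism from $\alg A$ onto $\alg2$;
\item there is no $a\in A$ with $\tau(a)^3\le0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\alg2\models\tau(x)\app1$, (1) implies (2). Assume (2), and let $C$ be the set of all elements
\[
c(y,z)=1\wedge(1/y)\wedge(y\ld1)\wedge(0\ld z)\wedge(z/0),\qquad y,z\in A .
\]
It is closed under meets, since $c(y,z)\wedge c(y',z')=c(y\vee y',z\wedge z')$. If $b\le c(y,z)$, then $y\le b\ld1$, $y\le1/b$, $0b\le z$ and $b0\le z$, and therefore $\beta(b)\le c(y,z)$. If also $b\in Z$, then $b\le b^\perp$, so $\tau(b)\le c(y,z)\wedge b^\perp$. By (2) and Lemma \ref{lem:halve}, it follows that no element of
\[
F=\{x\in A^-:(c\wedge a^\perp)^n\le x\text{ for some }c\in C,\ a\in Z,\ n\ge1\}
\]
is below $0$. The set $F$ is closed under products. Indeed, for $b$ as in Lemma \ref{lem:merge}(3),
\[
(c\wedge c'\wedge b^\perp)^{n+2n'}\le(c\wedge a^\perp)^n\,(c'\wedge(a')^\perp)^{n'} .
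\]
By Zorn's Lemma, $F$ extends to a maximal upset $G$ of $A^-$ that is closed under products and has no element below $0$. Note that $C\subseteq G$ and that $a^\perp\in G$ for all $a\in Z$. Let
\[
I=\{x\in A^-:xf\le0\text{ and }fx\le0\text{ for some }f\in G\}.
\]

We first show that if $x\in A^-$ and $x^2\in I$, then $x\in I$. Let $f$ witness $x^2\in I$. Then $(xf)^2\le x^2f\le0$ and $(fx)^2\le fx^2\le0$, so $xf,fx\in Z$. Hence $g=f\,(xf)^\perp(fx)^\perp f$ is in $G$, and $xg\le0$, $gx\le0$.

Next we show that $A^-=G\cup I$. Let $x\in A^-\setminus G$. The elements of $A^-$ lying above some $(x\wedge f)^n$ with $f\in G$ form an upset that is closed under products and contains $G\cup\{x\}$. By maximality, $(x\wedge f)^n\le0$ for some $f\in G$ and some $n$. So $(x\wedge f)^{2^n}\in I$, and the previous paragraph gives $x\wedge f\in I$, say with witness $g$. Since $xf,fx\le x\wedge f$, the element $fgf$ witnesses $x\in I$.

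Let $H$ be the upset of $A$ generated by $G$, and $h:A\to\{0,1\}$ its characteristic function. The set $H$ is closed under products and meets, contains $1$ and omits $0$. Thus $h$ preserves meets and both constants.

Take $x,z\in A$, and put $p=1\wedge(x\ld1)$ and $q=1\wedge(0\ld z)$. These are in $G$ because $C\subseteq G$, and $xp\le x\wedge1$. There are three cases.
\begin{itemize}
\item If $z\in H$, then $xp(z\wedge1)\le z$, so $x\ld z\in H$.
\item If $x\notin H$, then $x\wedge1\in I$, say with witness $f$. Then $xpfq\le0q\le z$, so $x\ld z\in H$.
\item If $x\in H$ and $z\notin H$, then $x\ld z\notin H$, since $x(x\ld z)\le z$.
\end{itemize}
So $h$ preserves $\ld$, and by symmetry $/$. In particular it preserves $\neg$. Finally, the identities $\neg(x\vee y)=\neg x\wedge\neg y$ and $\neg(xy)=y\ld\neg x$ show that $h$ preserves joins and products, because $\neg$ is injective on $\alg2$.
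\end{proof}

\begin{corollary}\label{cor:universal}
If a set $\Gamma$ of formulas is classically unsatisfiable, then $\Gamma\vdash_{\cc{FL}}\kappa(\psi)$ for some formula $\psi$. Hence, in any logic, all classical contradictions are explosive if and only if $\kappa(x)$ is.
\end{corollary}
\begin{proof}
The Lindenbaum algebra of $\Gamma$ over $\cc{FL}$ has no homomorphism onto $\alg2$, so Theorem \ref{thm:hom} provides $\psi$. The second claim follows, as $\kappa(x)$ is itself a classical contradiction.
\end{proof}

\subsection{The characterization}
Consider the variable-free identities
\begin{equation}\label{B}
0\cdot0\app0,\qquad0\ld1\app1,\qquad1/0\app1,\tag{B}
\end{equation}
which hold in $\vv{FL}_w$. They imply $0\le1$, and $1\le0\ld0\le0\ld1=1$, and likewise $0/0=1$. So in any algebra satisfying \eqref{B} and $0\ne1$, the constants form a subalgebra isomorphic to $\alg2$.

\begin{theorem}\label{thm:main}
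Let $\vv Q$ be a quasivariety of $\vv{FL}$-algebras containing $\alg2$. The following are equivalent:
\begin{enumerate}
\item $\vv Q$ is passively structurally complete;
\item $\vv Q$ satisfies \eqref{B} and the quasiequation $\tau(x)^3\le0\Rightarrow y\app z$;
\item $\vv Q$ satisfies \eqref{B} and each of its nontrivial members maps onto $\alg2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\alg2\in\vv Q$, we have $0\ne1$ in $\alg F_{\vv Q}$. Hence \eqref{B} implies $\alg F_{\vv Q}\cong\alg2$.

Assume (1). The equations \eqref{B} hold in the nontrivial member $\alg2$. By Theorem \ref{thm:AU} they hold in $\alg F_{\vv Q}$, and thus throughout $\vv Q$. Now $\tau(x)^3\le0$ has no solution in $\alg F_{\vv Q}\cong\alg2$, hence none in any nontrivial member, and (2) holds. Next, (2) implies (3) by Theorem \ref{thm:hom}. Finally, (3) implies (1) by Theorem \ref{thm:AU}, since homomorphisms preserve solutions.
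\end{proof}

Thus there is a least passively structurally complete subclassical logic, axiomatized over $\cc{FL}$ by \eqref{B} and the rule $\kappa(x)/y$. With weakening the statement is simpler.

\begin{corollary}\label{cor:logic}
Let $\cc L$ be any logic extending $\cc{FL}_w$, and consider the rule
\[
\neg\big(x\vee(\neg x\wedge{\sim}x)\big)^3\ /\ 0 .
\]
Then $\cc L$ is passively structurally complete if and only if this rule is derivable. Moreover, the rule is a basis for the passive rules of $\cc L$.
\end{corollary}
\begin{proof}
We may assume that $\cc L$ is consistent. Then $\alg F_{\vv Q}\cong\alg2$ for the corresponding quasivariety, and Theorem \ref{thm:main} gives the first claim. The passive rules are those with classically unsatisfiable premises, so Corollary \ref{cor:universal} gives the second.
\end{proof}

\begin{example}
The exponent cannot be lowered. In the MV-chain $\{0,\frac13,\frac23,1\}$ we have $(a\vee\neg a)^2\ne0$ for all $a$. Every nontrivial algebra in the variety it generates has a homomorphism into this chain, so $\neg(x\vee\neg x)^2$ is explosive in four-valued \L ukasiewicz logic. But $\kappa(\frac13)=1$, so this logic is not passively structurally complete.
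\end{example}

\section{Passively structurally complete varieties}\label{sec:var}

For $m\ge1$, let $\vv P_m$ be the subvariety of $\vv{FL}_{ew}$ defined by
\[
\big(\neg(x\vee\neg x)^3\big)^m\app0 .
\]

\begin{theorem}\label{thm:var}
Let $\vv V$ be a variety of $\vv{FL}$-algebras containing $\alg2$.
\begin{enumerate}
\item If $\vv V\subseteq\vv{FL}_w$, then $\vv V$ is passively structurally complete if and only if it satisfies a one-variable identity $\gamma_1\cdots\gamma_m\app0$, where each $\gamma_i$ is an iterated conjugate of $\kappa(x)$ by terms in $x$.
\item If $\vv V$ is commutative, then it is passively structurally complete if and only if $\vv V\subseteq\vv P_m$ for some $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The formula $\kappa(x)$ is explosive iff $(\kappa(x),1)$ generates the total congruence of the free algebra $\alg F_{\vv V}(x)$. So (1) follows from Corollary \ref{cor:logic} and (F2).

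For (2), suppose that $\vv V$ is passively structurally complete. By Theorem \ref{thm:main} it satisfies \eqref{B}, and $0\vdash y$. By (F1), $0=(0\wedge1)^m\le y$ is valid for some $m$. Thus $0$ is the bottom, and $1=0\ld1$ is the top, so $\vv V\subseteq\vv{FL}_{ew}$. The claim, in both directions, now follows from Corollary \ref{cor:logic} and (F1).
\end{proof}

\begin{remark}
In an $\vv{MTL}$-chain, $\kappa(a)^2\ne0$ forces $\tau(a)^3\le\kappa(a)$, hence $\tau(a)^6=0$, and then the chain does not map onto $\alg2$. So $\vv P_2\cap\vv{MTL}$ is the largest passively structurally complete subvariety of $\vv{MTL}$; it is the variety $\vv{sDL}$ of \cite[Section 5.2]{AU}.
\end{remark}

Outside $\vv{MTL}$ there is no such largest variety. The construction that shows this is in the spirit of Kowalski and Ono's proof that $\vv{FL}_{ew}$ is generated by simple algebras \cite{KO}.

\begin{theorem}\label{thm:join}
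The chain $\vv P_1\subseteq\vv P_2\subseteq\cdots$ is strictly increasing, and its join is $\vv{FL}_{ew}$. The join of the passively structurally complete subvarieties of $\vv{FL}_w$ is $\vv{FL}_w$.
\end{theorem}
\begin{proof}
Let $\alg A\in\vv{FL}_w$ be nontrivial and $m\ge2$. The nondecreasing sequences $p=(p_0,\dots,p_{m-1})$ in $A$, ordered pointwise, form an $\vv{FL}_w$-algebra $\alg A[m]$ with
\[
(pq)_k=\bigvee_{i+j=k}p_iq_j,\qquad(p\ld q)_j=\bigwedge_{i<m-j}p_i\ld q_{i+j},
\]
and the symmetric formula for $/$. Write $\bar a$ for the constant sequence with value $a$, and put $t=(0,1,\dots,1)$. Then $tp=pt=(0,p_0,\dots,p_{m-2})$, so $t^m=\bar0\ne t^{m-1}$.

Let $B_m$ consist of the top of $\alg A[m]\times\alg2$ and all elements below $(t,1)$. This set is closed under the lattice operations and products. It is residuated: if $y\not\le y'$, the new value of $y\ld y'$ is the meet of the old one with $(t,1)$, and similarly for $/$. So we obtain an $\vv{FL}_w$-algebra $\alg B_m$, which is commutative if $\alg A$ is.

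Put $f=(\bar0,1)$ and $w=(t,0)$. Each $y\in B_m$ satisfies $f\le y$ or $fy=yf=0$, so $f\le\tau(y)$. As $f$ is idempotent, $\kappa(y)\le\neg f=w$. Hence $\alg B_m\models\kappa(x)^m\app0$, and $\alg B_m$ generates a passively structurally complete variety. If $\alg A=\alg2$ and $y=(t^{\lceil m/2\rceil},0)$, then $\tau(y)=(t^{\lfloor m/2\rfloor},1)$, so $\tau(y)^3=f$ and $\kappa(y)=w$. In this case $\alg B_m\in\vv P_m\setminus\vv P_{m-1}$.

It remains to show that $\alg A$ embeds in a quotient of $\alg B=\prod_{m\ge2}\alg B_m$. Let $w$ now denote the element of $B$ that is $(t,0)$ in every coordinate, and let $\theta$ be the congruence it defines by (F3). Let $\varphi(a)\in B$ be $(t\bar a,0)$ in every coordinate. Then $\varphi$ preserves $\wedge$, $\vee$ and $0$, while $\varphi(1)=w$ and $\varphi(a)\varphi(b)=w\varphi(ab)$. In particular $\varphi(a\ld b)\le\varphi(a)\ld\varphi(b)$.

Conversely, let $(p,\varepsilon)$ be a coordinate of $\varphi(a)\ld\varphi(b)$. Then $\bar a\,tp\le\bar b$, so $tp\le\overline{a\ld b}$. Therefore $w^2(\varphi(a)\ld\varphi(b))\le\varphi(a\ld b)$. The same holds for $/$, so $\varphi$ induces a homomorphism $\alg A\to\alg B/\theta$. It is injective: if $w^k\varphi(a)\le\varphi(b)$, then the coordinate $m=k+2$ gives $a\le b$.
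\end{proof}

\section{Applications to decision problems}\label{sec:dec}

We now ask how hard it is to recognize passive structural completeness from a finite list of axioms and rules added to $\cc{FL}$. Both lower bounds use the following instance of a standard property of discriminator varieties \cite{McK}. Call a nontrivial commutative integral $\vv{FL}$-algebra \emph{short} if $\bot:=0^4$ is its least element and $x^4=\bot$ for all $x\ne1$. Short algebras are simple.

\begin{lemma}\label{lem:short}
Over short algebras, every quantifier-free formula is effectively equivalent to an equation. From a universal sentence $\Phi$ one can compute a finite basis of a variety $\vv V_\Phi$ whose subdirectly irreducible members are exactly the short models of $\Phi$.
\end{lemma}
\begin{proof}
In a short algebra, $((p\to q)\wedge(q\to p))^4$ is $1$ if $p=q$ and $\bot$ otherwise. On $\{\bot,1\}$ the Boolean connectives are given by $\wedge$, $\vee$ and $x\to\bot$. This proves the first claim. By (F4), the short algebras are the subdirectly irreducible commutative integral algebras satisfying $0^4\le x$ and $x\vee(x^4\to0^4)\app1$. Add to these identities the translation of $\Phi$.
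\end{proof}

\subsection{Subclassical logics}
The chains in the next proof are generated by their coatom, like those used for almost minimal varieties in \cite{KKU}.

\begin{theorem}\label{thm:sigma}
Passive structural completeness of finitely axiomatized subclassical logics is $\Sigma^0_1$-complete. It is $\Sigma^0_1$-hard already for axiomatic extensions of $\cc{MTL}+(x\vee\neg x^4)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, the property amounts to the derivability of finitely many fixed rules, so it is $\Sigma^0_1$.

For hardness, let $H,V$ be binary relations on $\{1,\dots,k\}$. A \emph{tiling} is a map $T:\mathbb N^2\to\{1,\dots,k\}$ with $(T(m,n),T(m+1,n))\in H$ and $(T(m,n),T(m,n+1))\in V$ for all $m,n$. Nonexistence of a tiling is $\Sigma^0_1$-complete \cite{Ber}. Define the terms
\[
u=(x\vee\neg x)\vee\neg(x\vee\neg x)^2,\qquad y\circ y'=u\to yy',\qquad s(y)=(\neg u^2)\circ y,
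\]
all with parameter $x$, and write $s^i$ for the $i$-th iterate of $s$. For $1\le t\le k$ let $P_t(y,y')$ be the formula
\[
u^2<y\le y'<1\quad\text{and}\quad s(y)\circ y'=s^{k+t}(y\circ y').
\]
Let $\Phi$ state that the order is linear, that $0$ is least, and that for all $x\notin\{0,1\}$ and all $y,y'$:
\begin{enumerate}
\item[(a)] $P_t(s^2(u),s^2(u))$ holds for some $t$;
\item[(b)] $P_t(y,y')$ holds for at most one $t$;
\item[(c)] if $P_t(y,y')$, then $P_{t'}(s^2(y),y')$ and $P_{t''}(s^2(y),s^2(y'))$ for some $t',t''$ with $(t,t')\in H$ and $(t,t'')\in V$.
\end{enumerate}
Then $\alg2\in\vv V_\Phi\subseteq\vv{MTL}$. Suppose that a model of $\Phi$ has an element $x\notin\{0,1\}$. Then we get a tiling by letting $T(m,n)$ be the unique $t$ with $P_t(s^{2m+2n+2}(u),s^{2n+2}(u))$. So if there is no tiling, $\vv V_\Phi$ is the variety of Boolean algebras, which is passively structurally complete.

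Now let $T$ be a tiling. Define a symmetric function $c$ on $\mathbb N^2$ by $c(2m+2n+2,2n+2)=T(m,n)$, with $c(i,j)=0$ unless $i$ and $j$ are both even and positive. Put
\[
f(i,j)=\begin{cases}i+j&\text{if }\min(i,j)\le1,\\k(i+j)-c(i,j)&\text{otherwise.}\end{cases}
\]
Since $0\le c\le k$, the function $f$ is nondecreasing in each variable. It is symmetric, and vanishes only at $(0,0)$. For $i\ge j$, the difference $f(i+1,j)-f(i,j)$ is $k+c(i,j)$ if $i,j$ are even and positive, and at most $k$ otherwise. Let $\alg C$ be the chain
\[
1>a_0>a_1>\cdots>d_0>d_1>\cdots>z>0,
\]
with unit $1$, with $a_ia_j=d_{f(i,j)}$ and $a_0d_0=d_0a_0=z$, and with all other products of elements below $1$ equal to $0$. This product is commutative and monotone. It is associative because, however it is bracketed, a product of three elements below $1$ is $z$ if they all equal $a_0$, and $0$ otherwise. It is residuated because every nonempty subset of $C$ has a maximum. So $\alg C$ is a short $\vv{MTL}$-chain.

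In $\alg C$ we have $\neg d_0=a_1$, and $\neg y=a_0$ for $0<y<d_0$. Hence, for $x\notin\{0,1\}$, the element $x\vee\neg x$ is some $a_i$, and $u=a_0$. It follows that $a_i\circ a_j=a_{f(i,j)}$ and $s(a_j)=a_{j+1}$. Thus $P_t(y,y')$ holds exactly when $y=a_{2m+2n+2}$, $y'=a_{2n+2}$ and $t=T(m,n)$ for some $m,n$. So $\alg C\models\Phi$. Being simple and infinite, $\alg C$ does not map onto $\alg2$. By Theorem \ref{thm:main}, $\vv V_\Phi$ is not passively structurally complete.
\end{proof}

\subsection{Arbitrary substructural logics}
To show that subclassicality is essential, we first solve a problem about universal sentences and then code it in $\vv{FL}$-algebras.

\begin{definition}
A universal sentence $\Theta$ is \emph{grounded} if it has a model $\alg M_0$ that is generated by the constants and embeds in every model. It is \emph{$\exists$-complete} if, moreover, every existential sentence true in some model of $\Theta$ is true in $\alg M_0$.
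\end{definition}

A \emph{Fractran program} $P$, in vector notation, is a list $\delta_1,\dots,\delta_l\in\mathbb Z^k$. It sends $c\in\mathbb N^k$ to $c+\delta_i$ for the least $i$ with $c+\delta_i\in\mathbb N^k$, and halts if there is no such $i$. Deciding whether $P$ halts from every $c$ is $\Pi^0_2$-complete \cite[Theorem 2.2]{EGH}.

\begin{lemma}\label{lem:fractran}
From $P$ one can compute a grounded sentence $\Theta$, in a language of one constant and finitely many binary operations, that is $\exists$-complete if and only if $P$ halts from every $c$.
\end{lemma}
\begin{proof}
We work with several sorts and with relations. The usual translation gives the stated language and preserves both notions: one adds sorts for tuples, merges the sorts with a default value for ill-sorted arguments, replaces relations by characteristic functions, and adds dummy arguments.

There are sorts $N$, $L$ and $W$, for numbers, lengths and lists. Each of $N$ and $L$ is linearly ordered, with least element $0$ and an immediate successor function $s$. The conditions $\op{Halt}(c)$ and $\op{Step}(c,c')$, for $c,c'\in N^k$, are then quantifier-free. There are a constant $\nil\in W$, a predicate $\op{Run}$ on $W$, and operations
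\[
\op{cons}:N^k\times W\to W,\quad\op{hd}:W\to N^k,\quad\op{tl}:W\to W,\quad\op{len}:W\to L .
\]
The remaining axioms of $\Theta$ are
\begin{gather*}
\op{hd}\nil=(0,\dots,0),\qquad\op{tl}\nil=\nil,\qquad\op{len}\nil=0,\qquad\text{not }\op{Run}(\nil),\\
\op{hd}\op{cons}(c,w)=c,\qquad\op{tl}\op{cons}(c,w)=w,\qquad\op{len}\op{cons}(c,w)=s(\op{len}w),\\
w\ne\nil\ \Rightarrow\ w=\op{cons}(\op{hd}w,\op{tl}w),\\
\op{Run}(\op{cons}(c,w))\iff\op{Halt}(c)\text{ or }\big(\op{Step}(c,\op{hd}w)\text{ and }\op{Run}(w)\big).
\end{gather*}
This sentence is grounded. In $\alg M_0$ we have $N=L=\mathbb N$, the set $W$ consists of the finite lists, and $\op{Run}(w)$ means that $w$ begins with a complete halting computation.

Suppose that $P$ does not halt from $c$. A nonprincipal ultrapower of $\alg M_0$ over $\mathbb N$ has a list $w$ such that $\op{hd}\op{tl}^iw$ is the $i$-th configuration from $c$, for every $i\in\mathbb N$. The recursion for $\op{Run}$ is monotone, so we may reinterpret $\op{Run}$ as its greatest solution; this contains all the $\op{tl}^iw$. We obtain a model of $\Theta$ satisfying $\exists w\,(\op{Run}(w)\text{ and }\op{hd}w=c)$, a sentence that is false in $\alg M_0$.

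Suppose now that $P$ always halts. Let $E$ be a finite subset of a model of $\Theta$, containing the constants. It suffices to find an injection $\varphi:E\to M_0$ that preserves the constants, the relations, their negations, and the instances of the operations lying in $E$.

Group together the lists in $E$ that have a common iterated tail. After adding finitely many tails, each group is a finite tree under $\op{tl}$. Its root is either $\nil$, or a list $r$ of nonstandard length with $\op{tl}r\notin E$. Add to $E$ the lengths of all these lists and the coordinates of their heads.

Divide $E\cap N$ into blocks of elements at finite distance from each other. Translate the blocks into $\mathbb N$, in order and far apart, fixing $0$. This defines $\varphi$ on $E\cap N$ so that $\op{Halt}$, $\op{Step}$ and their negations are preserved.

For each root $r\ne\nil$ choose a finite list $\sigma_r$ starting with $\varphi(\op{hd}r)$, as follows. If $\op{Run}(r)$, take the complete computation of $P$. Otherwise $\op{hd}r$ is not halting, and we take a list of two entries that do not form a step. Define $\varphi$ on $E\cap L$ by blocks as before, sending the nonstandard elements above the lengths of all the $\sigma_r$.

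Let $\varphi(r)$ be $\sigma_r$ padded to length $\varphi(\op{len}r)$ with copies of a marker $m_r\in\mathbb N^k$. The markers are chosen distinct from each other and from all $\varphi(\op{hd}w)$ with $w\in E$. Put $\varphi(\nil)=\nil$, and $\varphi(w)=\op{cons}(\varphi(\op{hd}w),\varphi(\op{tl}w))$ for lists that are not roots. By induction from the roots, $\varphi$ preserves the operations, $\op{Run}$ and its negation, and is injective on each tree. Images of lists from different trees are distinguished by their last entries. So $\varphi$ is as required.
\end{proof}

\begin{lemma}\label{lem:code}
Let $\Theta$ be a grounded sentence in a constant $o$ and binary operations $g_1,\dots,g_r$. One can compute a universal sentence $\Phi$ such that $\vv V_\Phi$ is passively structurally complete if and only if $\Theta$ is $\exists$-complete.
\end{lemma}
\begin{proof}
We may assume that $g_1,g_2$ are the two projections. Given $\alg M\models\Theta$, let $S$ be the disjoint union of $M$ and $M^2$, and put
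\[
X=\{c_0,\dots,c_r\}\cup\{(s,j):s\in S,\ 0\le j\le r\},\qquad Y=\{[s,l]:s\in S,\ 0\le l\le2r\}.
\]
Define a commutative partial operation $*$ from $X\times X$ to $Y$ by
\[
c_i*(s,j)=[s,i+j],\qquad(a,0)*(b,1)=[(a,b),r],\qquad(g_j(p),0)*(p,j)=[p,j-1],
\]
where $0\le i\le r$, $a,b\in M$, $p\in M^2$, and $j\ge1$ in the last clause. Inspecting the three clauses shows that for each $x\in X$ the partial map $x'\mapsto x*x'$ is injective.

Put $n=r+2$, and let $c_{r+1}$ be another name for $(o,0)$. Let $\alg A(\alg M)$ be the lattice
\[
1>a_0>\dots>a_n>X>d_0>\dots>d_{2n}>Y>\bot,
\]
where $X$ and $Y$ are antichains. Its commutative product has unit $1$ and, for $x,x'\in X$, is given by
\[
a_ia_j=d_{i+j},\qquad
a_ix=\begin{cases}d_{n+i+1}&\text{if $i<n$ and $x=c_i$,}\\d_{n+i}&\text{otherwise,}\end{cases}\qquad
xx'=\begin{cases}x*x'&\text{if defined,}\\d_{2n}&\text{otherwise.}\end{cases}
\]
All other products of elements below $1$ are $\bot$. The product is monotone. It is associative, since all products of three elements below $1$ are $\bot$.

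The product also distributes over binary joins. The only case needing a check is $yx\vee yx'=ya_n$ for distinct $x,x'\in X$. For $y=a_i$ this holds because at most one of $x,x'$ is $c_i$, and for $y\in X$ it holds by the injectivity noted above. The lattice has finite height, so the product is residuated. With $0:=a_1$ we obtain a short algebra.

The elements $a_i,d_j,c_i$ are values of constant terms, because
\[
a_0=0^2\to0^4,\qquad a_{i+1}=a_0\to0a_i,\qquad c_i=a_i\to d_{n+i+1}\qquad(i<n).
\]
Moreover $x\to(x*x')=x'$ whenever $x*x'$ is defined. So the first clause for $*$ shows that all the copies $(s,j)$ and $[s,l]$ of a given $s$ are obtained from one another by unary terms independent of $s$. The second clause gives pairing, and the third gives the $g_j$, including the projections.

Identify $a\in M$ with $(a,0)$. Then $M$ is defined by the quantifier-free formula $\mu(z)$ saying that $d_0<z<a_n$, that $z\notin\{c_0,\dots,c_r\}$, and that $z\cdot(o,1)\ne d_{2n}$. We also have the following, with terms and formulas that depend effectively on $r$ and not on $\alg M$.
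\begin{enumerate}
\item[(i)] The constant $o$ and the operations $g_j$ are given on $M$ by $\vv{FL}$-terms.
\item[(ii)] There are finitely many binary terms $e$, including the constants $0$ and $1$, with unary terms $\lambda_e,\rho_e$, such that each element $z$ equals $e(\lambda_ez,\rho_ez)$ for some $e$ with $\lambda_ez,\rho_ez\in M$.
\item[(iii)] For such terms $e,e',e''$, a basic operation $\star$, and arguments in $M$, the conditions
\[
e(a,b)=e'(a',b')\qquad\text{and}\qquad e(a,b)\star e'(a',b')=e''(a'',b'')
\]
are expressed by quantifier-free formulas in the language of $\alg M$.
\end{enumerate}
In (ii) we take one term for each named element and one for each copy of $M$ or $M^2$. Item (iii) is read off the definitions. For the case $x\to y$ with $x\in X$ and $y\in Y$, note that the value is the solution $x'$ of $x*x'=y$ if there is one, and $d_0$ otherwise; each clause for $*$ gives its only candidate for $x'$ by terms in the coordinates of $y$.

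Let $\Phi$ state that the set defined by $\mu$ is closed under the terms in (i) and is a model of $\Theta$ with these operations, that (ii) holds, and that the equivalences in (iii) hold. This is a universal sentence, true in every $\alg A(\alg M)$. Conversely, let $\alg B\models\Phi$, and let $\alg M$ be the model defined by $\mu$ in $\alg B$. Then $e^{\alg A(\alg M)}(a,b)\mapsto e^{\alg B}(a,b)$ is an isomorphism, by (ii) and (iii). So the subdirectly irreducible members of $\vv V_\Phi$ are, up to isomorphism, exactly the algebras $\alg A(\alg M)$.

The algebra $\alg A(\alg M_0)$ is generated by the constants and, by (iii), embeds in each $\alg A(\alg M)$. Hence it is $\alg F_{\vv V_\Phi}$. Solutions of equations pass to subdirectly irreducible quotients. So by Theorem \ref{thm:AU} and Lemma \ref{lem:short}, $\vv V_\Phi$ is passively structurally complete iff every existential sentence true in some $\alg A(\alg M)$ is true in $\alg A(\alg M_0)$.

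By $\mu$ and (i), existential sentences about $\alg M$ translate uniformly into existential sentences about $\alg A(\alg M)$. By (ii) and (iii) the converse holds too. Therefore the last condition is equivalent to the $\exists$-completeness of $\Theta$.
\end{proof}

\begin{theorem}\label{thm:pi}
Passive structural completeness of finitely axiomatized substructural logics is $\Pi^0_2$-complete. It is $\Pi^0_2$-hard already for finitely based varieties of commutative integral $\vv{FL}$-algebras.
\end{theorem}
\begin{proof}
The property says that every finite set of formulas either has a unifier or entails a fresh variable. Both alternatives are recursively enumerable, so the property is $\Pi^0_2$. Hardness follows from Lemmas \ref{lem:fractran} and \ref{lem:code}.
\end{proof}

\begin{corollary}\label{cor:notest}
No algorithm assigns to each finitely axiomatized substructural logic a finite set of rules that are derivable in it exactly when it is passively structurally complete.
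\end{corollary}
\begin{proof}
Such an algorithm would make a $\Pi^0_2$-complete problem recursively enumerable.
\end{proof}

\section{Conclusions}

For subclassical logics, passive structural completeness is governed by the identities \eqref{B} and the single contradiction $\kappa$. Each of the obvious ways of strengthening this fails:
\begin{enumerate}
\item the exponent in $\kappa$ cannot be lowered;
\item the rule cannot be replaced by a fixed set of axioms, even for varieties of $\vv{FL}_{ew}$-algebras (Theorem \ref{thm:join});
\item the criterion cannot be turned into a decision procedure (Theorem \ref{thm:sigma});
\item no effective finite criterion covers all substructural logics (Corollary \ref{cor:notest}).
\end{enumerate}

The algebras $\alg A(\alg M_0)$ used for the last point are infinite. We leave open whether the passive rules of $\vv Q$ are finitely based whenever $\alg F_{\vv Q}$ is a finite simple $\vv{FL}$-algebra; Corollary \ref{cor:universal} settles the case $\alg F_{\vv Q}\cong\alg2$.

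\end{document}
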